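# Trapped Bose–Einstein Condensates: Onset of Three-Dimensional Collapse in a Pancake Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stability of every ground state of an attractive Bose–Einstein condensate in a sufficiently oblate three-dimensional (3D) harmonic trap. The 2D model predicts stability at all chemical potentials. We prove that in the full Gross–Pitaevskii equation the number of particles has exactly one turning point. Ground states before this point are orbitally stable. At and beyond it, an arbitrarily small increase of the amplitude causes collapse in finite time. The critical number lies below the 2D value by an explicit multiple of $(\omega_\perp/\omega_z)^{2/3}$. A sharp criterion separating collapse from global existence is also obtained.

## 1. Introduction

A trapped condensate of attracting atoms survives only up to a critical number of particles [1]. In an axially symmetric trap its mean-field dynamics obey the Gross–Pitaevskii (GP) equation

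$$
i\hbar\,\partial_t\Psi=-\frac{\hbar^2}{2m}\nabla^2\Psi+\frac m2\left(\omega_\perp^2r_\perp^2+\omega_z^2z^2\right)\Psi+\frac{4\pi\hbar^2a_s}{m}|\Psi|^2\Psi,\qquad a_s<0. \tag{1}
$$

Kivshar and Alexander [2] examined how the fate of the ground state depends on the dimension. For a pancake trap, $\lambda=\omega_z^2/\omega_\perp^2\gg1$, they reduced Eq. (1) to a 2D equation, found numerically that the particle number is monotone along its ground states, and inferred that all these states are stable. For the spherical trap they found a turning point. Later computations located such a point in anisotropic 3D traps as well [3,4].

The planar statement is now a theorem of Bai [5]. In 3D, Fukuizumi and Ohta proved stability near the linear limit and instability at large frequency [6]. For the spherical trap, Ohta [7] proved instability by collapse whenever the second derivative of the energy along dilations is nonpositive. He also showed that all ground states collapse when only the $z$-direction is confined [8]. Hong and Jin [9] justified the reduction from 3D to 1D and obtained uniqueness and stability in that limit. They noted that their method does not cover the reduction to 2D, where the limiting equation is critical.

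Here we treat the pancake trap in the full 3D equation, at all chemical potentials. We show that planar stability ends at a single point, locate it, and prove collapse from this point onwards. Dilation criteria such as that of Ref. [7] fail at the turning point, so we construct a corrected virial functional. To our knowledge, no such classification was available for an anisotropic 3D trap.

The paper is organised as follows. Section 2 introduces the model and states the result. In Sec. 3 we study the quasi-2D regime, which contains the turning point. Section 4 deals with the remaining, strongly localised states by explicit inequalities.

## 2. Pancake Trap

### 2.1 Model

We measure lengths in units of $a_z=(\hbar/m\omega_z)^{1/2}$ and time in units of $2/\omega_z$. From now on $x\in\mathbb R^2$, and $\nabla,\Delta$ act on $x$ only. After the axial zero-point energy is removed and the amplitude rescaled, Eq. (1) reads

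$$
i\partial_t\Psi=(-\Delta+A+\varepsilon^2|x|^2)\Psi-|\Psi|^2\Psi,\qquad A=-\partial_z^2+z^2-1,\qquad \varepsilon=\lambda^{-1/2}. \tag{2}
$$

Define

$$
Q=\int|\psi|^2,\quad P=\int|\psi|^4,\quad F_\nu=\langle\psi,(-\Delta+A+\varepsilon^2|x|^2+\nu)\psi\rangle,\quad S_\nu=F_\nu-\tfrac12P .
$$

The number of atoms is $N=a_zQ/(8\pi|a_s|)$. Equation (2) is locally well posed in $\Sigma=\{\psi\in H^1(\mathbb R^3):(|x|+|z|)\psi\in L^2\}$. It conserves $Q$ and $S_\nu$, and a solution is global unless its $\Sigma$-norm diverges in finite time [10, §9.2]. In that case $P\to\infty$, so the peak density, which is at least $P/Q$, diverges too. We call this *collapse*.

Stationary states $e^{i\nu t}u$ satisfy

$$
(-\Delta+A+\varepsilon^2|x|^2+\nu)u=u^3 .
$$

The parameter of Ref. [2] is $\beta=-\nu/\varepsilon$. A *ground state* is a positive solution that minimises $F_\nu/\sqrt P$. Ground states exist for all $\nu>-2\varepsilon$, because $\Sigma\subset L^4$ compactly. Every minimiser is a complex multiple of one. By rearrangement, they are *symmetric*, meaning radial in $x$ and even in $z$.

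All ground states at a given $\nu$ share the values $P_\nu=P(u)=F_\nu(u)$ and $d(\nu)=S_\nu(u)=P_\nu/2$. These are continuous and strictly increasing in $\nu$. Minimality gives

$$
P(\psi)=P_\nu\quad\Longrightarrow\quad S_\nu(\psi)\ge d(\nu). \tag{3}
$$

### 2.2 Stability Threshold

Let $T$ be the Townes soliton, the positive radial solution of $-\Delta T+T=T^3$ in $\mathbb R^2$. Put $g=(2\pi)^{-1/2}$, $\ell=\frac12\ln(8-4\sqrt3)$, and

$$
Q_T=g^{-1}\!\int T^2,\qquad \alpha=\ell g^{-1}\!\int T^6,\qquad \gamma=g^{-1}\!\int|x|^2T^2 .
$$

**Theorem.** *There are $\varepsilon_0,\nu_0>0$ such that, for each $\varepsilon\in(0,\varepsilon_0)$, there is $\nu_{\rm cr}\in(0,\nu_0)$ with the following properties.*

*(i) For $-2\varepsilon<\nu\le\nu_0$ the ground state $u_\nu$ is unique and depends smoothly on $\nu$. Its norm $Q$ grows from zero with $dQ/d\nu>0$ for $\nu<\nu_{\rm cr}$, and has a nondegenerate maximum $Q_{\rm cr}$ at $\nu_{\rm cr}$. Any ground states $u,u'$ at $\nu_{\rm cr}\le\nu<\nu'$ satisfy $Q(u')<Q(u)$.*

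*(ii) As $\varepsilon\to0$,*

$$
\nu_{\rm cr}=(\gamma/\alpha)^{1/3}\varepsilon^{2/3}+O(\varepsilon),\qquad Q_{\rm cr}=Q_T-3(\alpha^2\gamma)^{1/3}\varepsilon^{2/3}+O(\varepsilon). \tag{4}
$$

*(iii) For $\nu<\nu_{\rm cr}$ the ground state is orbitally stable in $\Sigma$, with no symmetry imposed on the perturbation.*

*(iv) Let $u$ be a ground state with $\nu\ge\nu_{\rm cr}$. Let $\psi\in\Sigma$ be symmetric, with $Q(\psi)\ge Q(u)$ and $S_\nu(\psi)<d(\nu)$. The solution starting from $\psi$ is global if $P(\psi)<P_\nu$, and collapses if $P(\psi)>P_\nu$. In particular, $(1+\delta)u$ collapses for every $\delta>0$.*

The last assertion follows from the preceding one, since $S_\nu(tu)=(t^2-t^4/2)P_\nu<d(\nu)$ for $t>1$.

### 2.3 Trapped Solutions

By (3), a solution with $S_\nu<d(\nu)$ never crosses the level $P=P_\nu$. If it starts below this level, then $F_\nu=S_\nu+P/2$ stays bounded and the solution is global. This is the first half of (iv).

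Part (iii) follows from (i) by Shatah's argument [11]. On the smooth branch $d'=Q$, so $d$ is strictly convex for $\nu<\nu_{\rm cr}$. For $\nu'\neq\nu$ close to $\nu$ we get

$$
S_{\nu'}(u_\nu)=d(\nu)+(\nu'-\nu)d'(\nu)<d(\nu').
$$

Hence solutions starting close enough to $u_\nu$ never cross the level $P=P_{\nu'}$, on either side of $P_\nu$. If $\Psi_j(0)\to u_\nu$, then for arbitrary times $t_j$ both $P(\Psi_j(t_j))$ and $F_\nu(\Psi_j(t_j))$ tend to $P_\nu$. By compactness and uniqueness, this minimising sequence approaches $\{e^{i\theta}u_\nu\}$ in $\Sigma$.

It remains to prove (i), (ii) and the collapse in (iv).

## 3. Quasi-Two-Dimensional Regime

### 3.1 Planar Limit

Set $\kappa=\max(\nu,\varepsilon)$ and $u=\sqrt\kappa\,U(\sqrt\kappa x,z)$. Then

$$
(-\Delta+a|x|^2+b+\kappa^{-1}A)U=U^3,\qquad a=\varepsilon^2/\kappa^2,\quad b=\nu/\kappa. \tag{5}
$$

This scaling preserves $Q$ and divides $P$ and $S_\nu$ by $\kappa$. We write $S$ for the rescaled action. For the moment, fix $\delta>0$ and restrict $(a,b)$ to the compact set

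$$
\mathcal K=\{(1,b):-2+\delta\le b\le1\}\cup\{(a,1):0\le a\le1\}.
$$

Let $X$ be the space of symmetric functions, normed by the quadratic form of the operator in (5). For $\kappa\le1$ it embeds uniformly in $H^1(\mathbb R^3)\subset L^4$. The linearised operator is

$$
L=-\Delta+a|x|^2+b+\kappa^{-1}A-3U^2 .
$$

We write $\varphi_0=\pi^{-1/4}e^{-z^2/2}$, so that $\int\varphi_0^4=g$, and $\Pi$ for the projection orthogonal to $\varphi_0$ in the variable $z$.

We use the following known facts about the planar equation $(-\Delta+a|x|^2+b)T_{a,b}=T_{a,b}^3$. It has a unique positive radial solution, which minimises the corresponding planar quotient. The linearisation about it has no radial kernel. For $a>0$ one also has $\partial_b\int T_{a,b}^2>0$. See Ref. [12] for $a=0$. For $a>0$, which scales to $a=1$, see Ref. [13] and Ref. [5, Theorem 1.1, Proposition 3.1, Eq. (4.1)]. Minimality and the absence of a kernel make the linearisation coercive on radial functions orthogonal to $T_{a,b}^3$.

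The next lemma transfers this coercivity to 3D, as is done for the 1D limit in Ref. [9].

**Lemma 1.** *(a) If $\kappa\to0$ and $(a,b)\to(a_*,b_*)\in\mathcal K$, then $\|U-U_*\|_X\to0$, where $U_*=g^{-1/2}T_{a_*,b_*}\varphi_0$.*

*The following hold for small $\kappa$, uniformly on $\mathcal K$.*

*(b) The ground state is unique and smooth in $\nu$, and $L^{-1}:X^*\to X$ is bounded.*

*(c) If $h\in X$, $P(h)=P(U)$ and $S(h)-S(U)$ is small, then $\min_\theta\|e^{i\theta}h-U\|_X^2\le C\,[S(h)-S(U)]$.*

*Proof.* Take a sequence of parameters as in (a), and functions $h$ with $P(h)=P(U)$ and $S(h)-S(U)\to0$. The trial function $U_*$ gives $\limsup P(U)\le P(U_*)$, so $h$ is bounded in $X$. The uniform embedding keeps $P(U)$ away from zero.

Split $h=f\varphi_0+w$ with $w=\Pi h$. The two parts are orthogonal in $X$. The planar Gagliardo–Nirenberg inequality and the bound $\sup_z\|w(\cdot,z)\|_2^2\le2\|w\|_2\|\partial_zw\|_2$ give

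$$
\|w\|_4^4\le C\|\nabla w\|_2^2\,\|w\|_2\|\partial_zw\|_2\le C\kappa\|w\|_X^4 . \tag{6}
$$

So $f$ is a radial minimising sequence for the planar quotient. Since $H^1_{\rm rad}(\mathbb R^2)\subset L^4$ compactly, its weak limit is $g^{-1/2}T_{a_*,b_*}$ up to a phase. The norms converge as well, which forces $\|h-e^{i\theta}U_*\|_X\to0$. The choice $h=U$ gives (a).

For real $k=f\varphi_0+w$, part (a) and (6) show that

$$
\langle k,Lk\rangle=\|k\|_X^2-3\int T_{a_*,b_*}^2f^2+o(\|k\|_X^2).
$$

Planar coercivity therefore yields

$$
\langle k,Lk\rangle\ge c\|k\|_X^2\qquad\text{whenever }\langle U^3,k\rangle=0 . \tag{7}
$$

The condition on $k$ is orthogonality to $U$ in $X$, and $LU=-2U^3$. Hence $L^{-1}$ is uniformly bounded. Two solutions near $U_*$ satisfy $L(U'-U)=O(\|U'-U\|_X^2)$ and must coincide. The implicit function theorem completes (b).

In (c), the first part of the proof makes $k=e^{i\theta}h-U=k_1+ik_2$ small, and we choose $\theta$ so that $\langle U^3,k_2\rangle=0$. The constraint on $P$ gives $\langle U^3,k_1\rangle=O(\|k\|_X^2)$. Now apply (7) to

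$$
S(h)-S(U)=\langle k_1,Lk_1\rangle+\langle k_2,(L+2U^2)k_2\rangle+O(\|k\|_X^3).\qquad\blacksquare
$$

**Lemma 2.** *Fix $\tau_0>0$. For small $\varepsilon$, the ground state is unique and $dQ/d\nu>0$ on $-2\varepsilon<\nu\le\varepsilon/\sqrt{\tau_0}$.*

*Proof.* First let $a=1$ and let $b+2$ be small. The operator $-\Delta+|x|^2-2+\varepsilon^{-1}A$ has a normalised Gaussian null vector $\phi$ and a spectral gap of at least $2$. The trial function $\phi$ gives $P(U)\le C(b+2)^2$. Since $(b+2)Q(U)\le P(U)$, the ground state is small in the form norm of $-\Delta+|x|^2+\varepsilon^{-1}A$.

Lyapunov–Schmidt reduction, uniform in $\varepsilon\le1$, shows that the small positive solutions form a single curve,

$$
U=t\phi+O(t^3),\qquad b+2=P(\phi)t^2+O(t^4),\qquad Q=t^2+O(t^6),
$$

with differentiable remainders. This proves the claim for $b\le-2+\delta$, with some $\delta$ independent of $\varepsilon$.

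In the rest of the range Lemma 1 applies, with $a_*>0$. By (a) and (6),

$$
L\big(g^{-1/2}\partial_bT_{a_*,b_*}\varphi_0\big)=-U+o(1)\quad\text{in }X^* .
$$

Therefore $\kappa\,dQ/d\nu=-2\langle U,L^{-1}U\rangle\to g^{-1}\partial_b\int T_{a_*,b_*}^2>0$. $\blacksquare$

### 3.2 Stationary Ground-State Solutions

For the rest of Sec. 3 we take $\nu\ge\varepsilon$. Then $\kappa=\nu$, $b=1$ and $a=\tau:=\varepsilon^2/\nu^2$. We assume that $\eta=\nu+\tau$ is small. Define

$$
K(h)=\|\nabla h\|_2^2,\qquad Z(h)=\nu^{-1}\langle h,Ah\rangle,\qquad W(h)=\tau\|xh\|_2^2,
$$

so that $\|h\|_X^2=K+Q+Z+W$. We write $Z(\cdot,\cdot)$ and $W(\cdot,\cdot)$ for the associated sesquilinear forms, and $\|h\|_A^2=\langle h,Ah\rangle$.

The planar state and its first axial deformation are

$$
U_0=g^{-1/2}T\varphi_0,\qquad w_1=A^{-1}\Pi U_0^3=g^{-1/2}T^3e_1,\qquad e_1=g^{-1}A^{-1}\Pi\varphi_0^3 .
$$

Such virtual excitation of the tight direction is known to generate an effective quintic attraction; see Ref. [14] for cigar traps. For the Hermite functions $\varphi_n$, Mehler's formula gives $\sum_n r^n\langle\varphi_0^3,\varphi_n\rangle^2=g^2(1-r^2/4)^{-1/2}$. Since $A\varphi_n=2n\varphi_n$,

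$$
\|e_1\|_A^2=\frac12\int_0^1\Big[(1-r^2/4)^{-1/2}-1\Big]\frac{dr}r=\ell,\qquad \|w_1\|_A^2=\alpha .
$$

A dot denotes $\nu\,d/d\nu$ at fixed $\varepsilon$, so $\dot\tau=-2\tau$. Let $\Gamma_sh=\sqrt s\,h(\sqrt s\,x,z)$, with generator $D=\frac12(x\cdot\nabla+1)$. Remainders of functions are measured in $X$, and those of equations in $X^*$. We write $r=O_1(\eta)$ if both $r$ and $Dr$ are $O(\eta)$. At fixed parameters, $U$ and its $\nu$-derivatives are Schwartz functions, which justifies the differentiations below.

**Lemma 3.** $\;U=U_0+\nu w_1+O_1(\eta)$, $\;\dot U=\nu w_1+O_1(\eta)$, *and* $\;\ddot U=\nu w_1+O(\eta)$.

*Proof.* The function $U_0+\nu w_1$ solves (5) up to a residual that is $O(\eta)$ in $L^2$, also after $D$ is applied. Lemma 1(a,b) gives $U=U_0+\nu w_1+O(\eta)$.

With $B=\nu^{-1}A+2\tau|x|^2$, differentiation of (5) yields

$$
L\dot U=BU,\qquad LDU=-U-BU,\qquad L\ddot U=2B\dot U+\dot BU+6U\dot U^2 . \tag{8}
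$$

Both $BU$ and $L(\nu w_1)$ equal $Aw_1+O(\eta)$. Hence $\dot U=\nu w_1+O(\eta)$, and in particular $\|\dot U\|_X^2=O(\eta)$. It follows that $B\dot U$ and $-\dot BU$ also equal $Aw_1+O(\eta)$, which gives the expansion of $\ddot U$.

By (8), $DU$ is bounded in $X$. So $[D,L]=\Delta+\tau|x|^2-3U\,x\cdot\nabla U$ is uniformly bounded from $X$ to $X^*$. Applying $D$ to the equations for the first two remainders now upgrades $O(\eta)$ to $O_1(\eta)$. $\blacksquare$

The ground state satisfies $K+Q+Z+W=P$ and the virial identity $K-W=P/2$. Thus

$$
S(U)=Q+Z+2W. \tag{9}
$$

As $U$ is a critical point of $S$, we have $\dot S=-Z-2W$. Differentiating (9) then gives the exact formula

$$
\dot Q=2W(U)-2Z(U,\dot U)-4W(U,\dot U). \tag{10}
$$

By Lemma 3, the following hold up to errors $O(\eta^{3/2})$:

- $Z$ equals $\alpha\nu$ on any pair chosen from $U,\dot U,\ddot U$;
- $W(U)=\gamma\tau$, and $W$ vanishes on every other such pair;
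- $S(U)=S(U_0+\nu w_1)=Q_T+\gamma\tau-\alpha\nu$.

Inserting these values into (9), (10) and the derivative of (10), we obtain

$$
Q=Q_T-2\alpha\nu-\gamma\tau,\qquad \dot Q=-2\alpha\nu+2\gamma\tau,\qquad \ddot Q=-2\alpha\nu-4\gamma\tau, \tag{11}
$$

each up to $O(\eta^{3/2})$.

Fix a small $\nu_0$ and let $\varepsilon$ be small. On the interval $\varepsilon/\sqrt{\nu_0}\le\nu\le\nu_0$ we have $\eta\le2\nu_0$, so $\ddot Q<0$. At the left end $\dot Q>0$ by Lemma 2, and at the right end $\dot Q<0$ by (11). Hence $\dot Q$ has exactly one zero $\nu_{\rm cr}$. There $\alpha\nu=\gamma\varepsilon^2/\nu^2+O(\eta^{3/2})$, which gives (4). This proves (ii), and (i) for $\nu\le\nu_0$.

### 3.3 Collapse at and beyond the Turning Point

Let $\nu_{\rm cr}\le\nu\le\nu_0$. Then $\dot Q\le0$ and $\tau\le C\nu$, so $\eta$ is comparable to $\nu$. We decrease $\nu_0$ where needed. In the rescaled variables, with time multiplied by $\nu$, Eq. (2) becomes

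$$
i\partial_t\Phi=\mathcal N(\Phi):=(-\Delta+\nu^{-1}A+\tau|x|^2)\Phi-|\Phi|^2\Phi .
$$

For a real antisymmetric operator $Y$ bounded on $X$,

$$
\frac d{dt}\,{\rm Im}\langle\Phi,Y\Phi\rangle=V_Y(\Phi):=2\,{\rm Re}\langle\mathcal N(\Phi),Y\Phi\rangle .
$$

The usual virial identities [10,15] are the same formula for $D$ and for $D_z=\frac12(z\partial_z+\frac12)$, with

$$
V_D=S-Q-Z-2W,\qquad V_{D_z}=\nu^{-1}\big(\|\partial_z\Phi\|_2^2-\|z\Phi\|_2^2\big)-\tfrac14P . \tag{12}
$$

We shall build an operator $Y$ that maps $U$ exactly to the tangent of the ground-state branch, projected orthogonally to $U$. Using this direction goes back to Grillakis, Shatah and Strauss [16], whose argument is local. For collapse, the sign of $V_Y$ must be controlled arbitrarily far from $U$.

**The axial correction.** Put $e_2=\frac14D_z\varphi_0$. Direct computation gives

$$
\langle e_1,Ae_2\rangle=\|e_2\|_A^2=\tfrac1{32}<\ell .
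$$

Also $\int T^4=2\int T^2$, so the Cauchy–Schwarz inequality gives $\alpha\ge4\ell Q_T$.

Let $J_i=|e_i\rangle\langle\varphi_0|-|\varphi_0\rangle\langle e_i|$, acting in $z$, and let $\chi=e^{\Delta/\Lambda}$ with $\Lambda$ large. Define

$$
R=\chi\,[(1-\Delta)J_1-J_2],\qquad R_1=\tfrac14D_z+R,\qquad y_\Lambda=w_1-R_1U_0,
$$

$$
p(s)=R_1\Gamma_sU_0+Q_T^{-1}\langle U_0,\Gamma_sU_0\rangle\,y_\Lambda .
$$

Note that $R_1(f\varphi_0)=\chi(1-\Delta)f\,e_1+(1-\chi)f\,e_2$. Hence $p(1)=w_1$, and $\|y_\Lambda\|_A\to0$ as $\Lambda\to\infty$.

**Lemma 4.** *One can fix $\Lambda$ so that, for every $s_1>1$, there is $c>0$ with*

$$
\|p(s)-s\Gamma_sw_1\|_A^2\le(s-1)^2\,[\alpha(1+2/s)-c]\qquad(1\le s\le s_1).
$$

*Proof.* With $T_s=\Gamma_sT$ we have $s\Gamma_sw_1=g^{-1/2}(s-\Delta)T_s\,e_1$. Consider

$$
f(s)=\alpha s^2-\|p-s\Gamma_sw_1\|_A^2=2\langle p,A\,s\Gamma_sw_1\rangle-\|p\|_A^2 .
$$

First omit the term $y_\Lambda$ from $p$. The expression is concave in $p$, and $0\le\chi\le1$. Plancherel's theorem therefore bounds it below by

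$$
g^{-1}\!\int|\hat T_s|^2\Big[\chi\,\ell\,(1+|\xi|^2)(2s-1+|\xi|^2)+(1-\chi)\frac{2s-1+2|\xi|^2}{32}\Big]d\xi\ \ge\ \frac{Q_Ts}{32}.
$$

Restoring $y_\Lambda$ changes $f$ by at most $Cs\|y_\Lambda\|_A$, with $C$ independent of $\Lambda$. So $f(s)\ge Q_Ts/64$ for large $\Lambda$ and all $s\ge1$. In particular $f(s)\ge4\alpha$ for $s\ge s_0:=\max(2,256\alpha/Q_T)$. Since $(s-1)^2(1+2/s)=s^2-3+2/s$, the claim follows for $s\ge s_0$.

On $[1,s_0]$, the function $p(s)-s\Gamma_sw_1$ vanishes at $s=1$. As $\Lambda\to\infty$ it converges in $C^1$ to $g^{-1/2}(1-s)T_se_1$, whose squared $A$-norm is $\ell Q_T(s-1)^2\le\alpha(s-1)^2/4$. For large $\Lambda$, the left side of the claim is thus at most $\alpha(s-1)^2/2$ on this interval. $\blacksquare$

From now on, constants may depend on $\Lambda$.

**The exact generator.** Put $v=DU+\dot U-(\dot Q/2Q)U$, where $Q=Q(U)$. By (8),

$$
\langle U,v\rangle=0,\qquad Lv=-U+(\dot Q/Q)U^3. \tag{13}
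$$

Define

$$
y=v-DU-\nu R_1U,\qquad Y_0=\nu R+\frac{|y\rangle\langle U|-|U\rangle\langle y|}{Q},\qquad Y=D+\frac\nu4D_z+Y_0 .
$$

As $y\perp U$, we have $YU=v$. We claim that

$$
y=\nu y_\Lambda+O_1(\nu). \tag{14}
$$

By Lemma 3, it suffices to show that $\nu R_1(U-U_0)=O_1(\nu)$. The operators $R$ and $[D,R]$ have norm $O(\nu^{-1/2})$ on $X$, and $U-U_0=O_1(\sqrt\nu)$. This handles the term with $R$. For the other term, apply $D_z$ to (5) and use $AD_z\varphi_0=-(\partial_z^2+z^2)\varphi_0$. This gives

$$
L\big(\nu D_z(U-U_0)\big)=-(\partial_z^2+z^2)(U-U_0)+O(\nu)=O(\nu).
$$

The same bound holds after $D$ is applied, and (14) follows. In particular, $Y_0$ has norm $O(\sqrt\nu)$ on $X$.

Finally, define

$$
G=S-Q-V_Y=Z+2W-\tfrac\nu4V_{D_z}-V_{Y_0}.
$$

We have $V_Y(U)=0$ and $dV_Y(U)[k]=2\langle Lv,{\rm Re}\,k\rangle$. So (9) and (13) give

$$
G(U)=O(\nu),\qquad dG(U)=-\frac{\dot Q}{2Q}\,dP(U). \tag{15}
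$$

**Proposition 1.** *If $\Phi\in X$ satisfies $Q(U)\le Q(\Phi)\le2Q(U)$, $S(\Phi)<S(U)$ and $P(\Phi)>P(U)$, then*

$$
V_Y(\Phi)\le S(\Phi)-S(U).
$$

*Proof.* Put $n=Q(\Phi)-Q(U)\ge0$. If the claim fails, then

$$
n+G(\Phi)<G(U). \tag{16}
$$

*Step 1: a priori bounds.* All functionals in this step are evaluated at $\Phi$. We have $\|\Phi\|_X^2\le C+P/2$. Factorising $A$ gives

$$
\big|\|\partial_z\Phi\|_2^2-\|z\Phi\|_2^2\big|\le\|(\partial_z+z)\Phi\|_2\|(\partial_z-z)\Phi\|_2\le\nu Z+\sqrt{2\nu ZQ}. \tag{17}
$$

The operator $R$ commutes with $\Delta$, so the term $-\Delta$ drops out of $V_R$. Moreover $A^{1/2}R$ and $[x,R]$ are bounded on $L^2$, and $R$ maps $L^2$ into $L^4$. Together with (14), this gives

$$
|V_{Y_0}|\le C\big[\sqrt{\nu Z}+\nu W+\nu(1+P^{3/4})\big].
$$

Hence $G\ge\frac12(Z+W)+\nu P/32-C\nu$. By (15) and (16),

$$
n+Z(\Phi)+W(\Phi)\le C\nu,\qquad P(\Phi)\le C .
$$

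*Step 2: $\Phi$ is close to a dilated ground state.* Let $s=P(\Phi)/P(U)$, which lies in a fixed interval $(1,s_1]$. Put $\sigma=s-1$ and $h=\Gamma_s^{-1}\Phi$, so that $P(h)=P(U)$. Scaling gives

$$
S(\Phi)=sS(h)-\sigma\,[Z(h)+Q(h)]-(s-1/s)W(h).
$$

Using $S(\Phi)<S(U)$ and (9), and dropping the term $-\sigma^2W(U)/s$, we find

$$
s\,[S(h)-S(U)]\le\sigma\,[Z(h)-Z(U)+n]+(s-1/s)\,[W(h)-W(U)].
$$

The right side is $O(\nu)$, so Lemma 1(c) applies. After a phase rotation, $k=h-U$ obeys $\|k\|_X^2\le C\sigma(\sqrt\nu\,\|k\|_X+n)$. Therefore

$$
\|k\|_X^2\le C\rho,\qquad \rho:=\nu\sigma^2+n . \tag{18}
$$

The constraint on $P$ also gives ${\rm Re}\langle U^3,k\rangle=O(\rho)$.

*Step 3: expansion of $G$.* We expand $G(\Gamma_s(U+k))$ about $\sigma=0$, $k=0$. Its linear part is $dG(U)[\sigma DU+k]$. Beyond their constant and linear parts, the terms $Z+2W$ contribute exactly

$$
Z(k)+\frac2sW(k-\sigma U).
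$$

By (12) and (17), the term $\frac\nu4V_{D_z}$ contributes $O(\sqrt\nu\rho)$.

For the last term, antisymmetry lets us add $s\Phi$ to $\mathcal N(\Phi)$. Thus $V_{Y_0}(\Phi)=2\,{\rm Re}\langle\mathcal N_s,\Gamma_s^{-1}Y_0\Gamma_sh\rangle$, where

$$
\mathcal N_s=s\,[(1-\Delta)h-|h|^2h]+\nu^{-1}Ah+s^{-1}\tau|x|^2h=\mathcal Lk-\sigma BU+r .
$$

Here $\mathcal Lk=L\,{\rm Re}\,k+i(L+2U^2)\,{\rm Im}\,k$. The remainder $r$ has size $O(\sigma\|k\|_X+\rho)$ and does not involve $A$. Its pairing with a fixed Schwartz function therefore obeys the same bound.

Set $\tilde p=\Gamma_s^{-1}p(s)-w_1$, which is $O(\sigma)$ in every Schwartz seminorm. By Lemma 3 and (14), the $s$-derivative of $\Gamma_s^{-1}Y_0\Gamma_sU$ equals that of $\nu\tilde p$ up to $O(\nu)$. Hence

$$
\Gamma_s^{-1}Y_0\Gamma_sh=Y_0U+\nu\tilde p+r',\qquad \|r'\|_X\le C\big(\nu\sigma+\sqrt\nu\,\|k\|_X\big).
$$

We pair $\mathcal N_s$ with these three terms in turn.

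- The pairing of $\mathcal Lk-\sigma BU$ with $Y_0U$ gives the linear part. Since $Y_0U=\nu(RU_0+y_\Lambda)+O(\nu)$, the pairing of $r$ with it is $O(\sqrt\nu\rho)$.
- Since $BU=Aw_1+O(\nu)$, we have $\langle\mathcal N_s,\nu\tilde p\rangle=Z(k-\sigma\nu w_1,\nu\tilde p)+O(\sqrt\nu\rho)$.
- Since $\|\mathcal N_s\|_{X^*}\le C(\sqrt\nu\,\sigma+\|k\|_X)$, we have $\langle\mathcal N_s,r'\rangle=O(\sqrt\nu\rho)$.

Altogether,

$$
G(\Phi)-G(U)=dG(U)[\sigma DU+k]+\frac2sW(k-\sigma U)+Z(k)-2\,{\rm Re}\,Z(k-\sigma\nu w_1,\nu\tilde p)+O(\sqrt\nu\rho). \tag{19}
$$

*Step 4: the sign.* The following bounds hold up to $O(\sqrt\nu\rho)$. We use $\dot Q\le0$, $\sigma\ge\sigma^2/s$ and $P(U)/2Q=1+O(\nu)$. With (15) and (11), these give

$$
dG(U)[\sigma DU+k]\ge(2\alpha\nu-2\gamma\tau)\,\sigma^2/s .
$$

Since $|W(U,k)|\le C\nu\|k\|_X$,

$$
\frac2sW(k-\sigma U)\ge2\gamma\tau\,\sigma^2/s .
$$

Completing the square in $k$,

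$$
Z(k)-2\,{\rm Re}\,Z(k-\sigma\nu w_1,\nu\tilde p)\ge\alpha\nu\sigma^2-\nu\|p(s)-s\Gamma_sw_1\|_A^2 .
$$

Adding these in (19) and applying Lemma 4, we obtain

$$
G(\Phi)-G(U)\ge c\nu\sigma^2-C\sqrt\nu\,(\nu\sigma^2+n)\ge-n
$$

for small $\nu$. This contradicts (16). $\blacksquare$

By Sec. 2.3, the hypotheses of Proposition 1 persist along the flow. With $I=\int(|x|^2+\frac14\nu^2z^2)|\Phi|^2$, it follows that

$$
\frac d{dt}\Big[\frac18\frac{dI}{dt}+{\rm Im}\langle\Phi,Y_0\Phi\rangle\Big]=V_Y(\Phi)\le S(\Phi)-S(U)<0 .
$$

The upper bound is constant in time, and $|\langle\Phi,Y_0\Phi\rangle|\le CQ(\Phi)$. For a global solution $I$ would eventually become negative, so the solution collapses.

If instead $Q(\Phi)>2Q(U)$, then (9) and (12) give $V_D\le S(U)-2Q(U)<0$, and the ordinary virial argument applies. This proves (iv) for $\nu\le\nu_0$.

*Remark.* Dilations alone do not detect this instability. The second derivative of $S$ at $U$ along the flow of $D+\theta D_z$ is

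$$
2W-\tfrac12\theta P+\theta^2\big(Q/\nu+Z-P/8\big).
$$

At $\nu_{\rm cr}$ its minimum over $\theta$ is $(2\alpha-Q_T/4+o(1))\nu$. This is positive, because $\alpha\ge4\ell Q_T>Q_T/8$.

## 4. Three-Dimensional Regime

We return to the variables of Eq. (2), with

$$
K=\|\nabla\psi\|_2^2,\quad W=\varepsilon^2\|x\psi\|_2^2,\quad K_z=\|\partial_z\psi\|_2^2,\quad W_z=\|z\psi\|_2^2 .
$$

For $\nu>0$ set $\hat\nu=\min(\nu,1)$ and $\theta=\hat\nu/16$. The virial identity reads

$$
\frac{d^2}{dt^2}\int(|x|^2+\theta z^2)|\Psi|^2=8V,\qquad V=K-W-\tfrac12P+\theta\big(K_z-W_z-\tfrac14P\big).
$$

The next result holds for any $\varepsilon$ and needs no symmetry. As in Ref. [7], its proof pulls the state back to the level $P=P_\nu$.

**Proposition 2.** *In the range $\nu\hat\nu\ge512\,\varepsilon$, the conditions $S_\nu(\psi)<d(\nu)$ and $P(\psi)>P_\nu$ imply $V(\psi)\le S_\nu(\psi)-d(\nu)$, and hence collapse. In the interior of this range, the norm $Q$ of ground states is strictly decreasing in $\nu$.*

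*Proof.* Let $P(h)=P_\nu$, and put $E=S_\nu(h)-d(\nu)=F_\nu(h)-P_\nu\ge0$. We first bound the potential energies of $h$. The form $F^0=F_\nu-W$ satisfies $F^0\ge\nu Q$ and $F^0\ge\hat\nu W_z$.

Consider the localised translates

$$
h_\xi=\phi_\varepsilon(x)\,h(x+\xi,z),\qquad \phi_\varepsilon=(\varepsilon/\pi)^{1/2}e^{-\varepsilon|x|^2/2}.
$$

They satisfy $\int F_\nu(h_\xi)\,d\xi=F^0(h)+2\varepsilon Q(h)$. By the Cauchy–Schwarz inequality,

$$
\sqrt{P(h_\xi)P(h)}\ge\int\phi_\varepsilon^2\,|h(x+\xi,z)|^4,
$$

so $\int\sqrt{P(h_\xi)}\,d\xi\ge\sqrt{P_\nu}$. Integrating $F_\nu(h_\xi)\ge\sqrt{P_\nu P(h_\xi)}$ over $\xi$ gives $(1+2\varepsilon/\nu)F^0(h)\ge P_\nu$. Thus

$$
W(h)\le E+2\varepsilon P_\nu/\nu,\qquad W(h)+\hat\nu W_z(h)\le E+P_\nu .
$$

Combine these with weights $1-\theta/16$ and $\theta/16$. Since $2\varepsilon/\nu\le\theta/16$,

$$
W(h)+\theta^2W_z(h)\le E+\tfrac18\theta P_\nu . \tag{20}
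$$

For $\sigma<1$, let $\psi_\sigma$ be the $Q$-preserving multiple of $\psi(\sqrt{1-\sigma}\,x,\sqrt{1-\theta\sigma}\,z)$. Then $P(\psi_\sigma)=(1-\sigma)\sqrt{1-\theta\sigma}\,P(\psi)$, and scaling gives the identity

$$
S_\nu(\psi_\sigma)-S_\nu(\psi)=-\sigma V(\psi)+\sigma^2\big[W(\psi_\sigma)+\theta^2W_z(\psi_\sigma)\big]+\tfrac12j(\sigma)P(\psi), \tag{21}
$$

where $j(\sigma)=(1-\sigma)\big(1-\sqrt{1-\theta\sigma}\big)-\theta\sigma/2$. For $0<\sigma<1$, the inequality $1-\sqrt{1-t}\le t/(2-t)$ yields $j(\sigma)\le-\theta\sigma^2/4$.

Choose $\sigma\in(0,1)$ with $P(\psi_\sigma)=P_\nu$, and apply (20) to $h=\psi_\sigma$. Then (21) gives

$$
E+d(\nu)-S_\nu(\psi)\le-\sigma V(\psi)+\sigma^2E .
$$

Hence $\sigma V(\psi)\le S_\nu(\psi)-d(\nu)<0$, which proves the bound on $V$. Collapse follows from Sec. 2.3 and the virial identity.

Now let $\psi=u$ be a ground state, so that $V(u)=0$. Use (20) with $h=u$, and $j(\sigma)=(-\theta/2+\theta^2/8)\sigma^2+O(\sigma^3)$. Then (21) shows that $S_\nu(u_\sigma)<d(\nu)$ for small $\sigma\ne0$ of either sign. For $\nu'\ne\nu$ near $\nu$, choose $\sigma$ with $P(u_\sigma)=P_{\nu'}$. By (3),

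$$
d(\nu')\le S_{\nu'}(u_\sigma)<d(\nu)+(\nu'-\nu)\,Q(u).
$$

So the continuous function $d$ lies locally strictly below a line of slope $Q(u)$ through each point of its graph. It is therefore strictly concave, and these slopes decrease strictly. $\blacksquare$

When $512\,\varepsilon<\nu_0^2$, the range of Proposition 2 overlaps that of Sec. 3. This completes the proof of the Theorem.

## 5. Conclusions

The ground states of a sufficiently oblate 3D trap change stability exactly once. In the notation of Ref. [2], they are stable precisely for $\beta_{\rm cr}<\beta<2$, where

$$
\beta_{\rm cr}=-(\gamma/\alpha)^{1/3}\lambda^{1/6}+O(1).
$$

All other ground states collapse under an arbitrarily small increase of the amplitude, including the one at the turning point. There is exactly one stable ground state for each $N<N_{\rm cr}$, and no ground state for $N>N_{\rm cr}$, where

$$
\frac{8\pi|a_s|}{a_z}N_{\rm cr}=Q_T-3(\alpha^2\gamma)^{1/3}\lambda^{-1/3}+O(\lambda^{-1/2}).
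$$

The exponent reflects the competition seen in (11) between the weak radial trap and the axial deformation of the cloud. The 2D model omits the second effect, and so predicts stability in a range where the 3D condensate collapses.

The result has limits. The constant $\varepsilon_0$ comes from a compactness argument and is not explicit. Uniqueness of the ground state is proved only for $\nu\le\nu_0$, although the stability classification covers all ground states. Near the turning point the collapse criterion is proved for symmetric data. Cigar traps and moderate anisotropies are not treated here.
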